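\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\CHull}{CHull}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Representation by Ellipsoids and by Homothets]{Representation of Convex Geometries\\ by Ellipsoids and by Homothets:\\ the Exact Dimension Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
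\noindent Circles represent all convex geometries of convex dimension $2$ (G.~Cz\'edli, 2014), and ellipsoids in $\R^d$ represent all those of convex dimension $d$ (J.~Kincses, 2017). We find the exact limits of such theorems. Ellipsoids in $\R^d$ represent all convex geometries of convex dimension at most $k$ if and only if $k\le d+1$. Homothets of a convex body $C$ do so if and only if sections of $C$ approximate a $(k-1)$-simplex up to projective transformations. In particular, they fail at $k=3$ exactly when the Hilbert metric of $C$ is Gromov hyperbolic. The same thresholds hold for containment representations of $k$-dimensional posets. The Felsner--Fishburn--Trotter theorem on sphere orders is the case of a ball, and the method gives it a short proof, without Ramsey theory, in an explicit form: the $6\times6\times6$ grid is not a sphere order in any dimension.
\end{abstract}

\maketitle

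\section{Introduction}

Finite convex geometries are the combinatorial abstraction of the convex hull operator. Their basic theory is laid out in the survey of P.H.~Edelman and R.E.~Jamison \cite{EJ}. Each of them is generated by a family of linear orders, and the least number of orders needed is its \emph{convex dimension}, $\cdim$. A central theme of the subject is the return from the abstraction to Euclidean space. K.~Kashiwabara, M.~Nakamura and Y.~Okamoto \cite{KNO} realized every convex geometry by points, with the help of an auxiliary point set, and M.~Richter and L.G.~Rogers \cite{RR} bounded the dimension of the space by $\cdim$.

G.~Cz\'edli \cite{Cz} dispensed with auxiliary points by letting the elements be convex shapes. He proved that circles represent all geometries with $\cdim\le2$. K.~Adaricheva and M.~Bolat \cite{AB} found a geometry with $\cdim=6$ that circles do not represent. They asked about convex dimensions $3$, $4$, $5$ and about balls in higher dimensions, and they suggested passing to ellipses and other shapes. Much of the later work concerns instances of one question.

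\begin{problem}\label{prob1}
Given a class of convex shapes, find the largest $k$ such that the class represents every convex geometry with $\cdim\le k$.
\end{problem}

For circles, counterexamples with $\cdim=4,5$ appeared in \cite{Poly}. K.~Adaricheva, A.~Agarwal and N.~Nevo \cite{AAN} then showed that the answer is $2$ for balls of any dimension. Y.~Song \cite{Song} extended the obstruction of \cite{AB} to homothets of any planar convex body. For ellipsoids in $\R^d$ the answer is at least $d$, by J.~Kincses \cite{Kin}, and at most $d(d+3)/2$, by the degrees of freedom theorem of N.~Alon and E.R.~Scheinerman \cite{AS}. The case of ellipses is part of Question~1 in \cite{Poly2}.

Problem \ref{prob1} has an older counterpart in order theory, where one only prescribes which shapes contain which.

\begin{problem}\label{prob2}
Given a class of convex shapes, find the largest $k$ such that every finite poset of dimension at most $k$ is a containment order of shapes from the class.
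\end{problem}

Fishburn and Trotter asked in 1984 whether $k\ge3$ for circles. G.~Brightwell and P.~Winkler \cite{BW} asked whether every finite poset is a \emph{sphere order}, that is, a containment order of balls in some $\R^d$. S.~Felsner, P.C.~Fishburn and W.T.~Trotter \cite{FFT} answered both questions by a long Ramsey-theoretic argument: for large $n$, the $n\times n\times n$ grid is not a sphere order. The result of \cite{AAN} is deduced from this theorem. The first explicit finite poset that is not a sphere order was found only recently, by D.A.~Meyer \cite{Me}. It is the Boolean lattice of dimension $6$.

In this paper we solve both problems for ellipsoids in every dimension, and for homothets of every convex body. In each case the two problems have the same answer.

For ellipsoids in $\R^d$ the answer is \emph{exactly $d+1$} (Theorem \ref{ellipsoids}). So it is linear in $d$, although an ellipsoid has quadratically many parameters. In particular, the least convex dimension of a geometry that ellipses do not represent is $4$, which settles the part of \cite[Question 1]{Poly2} that concerns $\cdim$.

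For homothets of a convex body $C$ the answer is a projective invariant, which we call the \emph{rank} of $C$. It is the largest $k$ for which sections of $C$ approximate a $(k-1)$-simplex up to projective transformations (Theorem \ref{homothets} and Proposition \ref{sections}). The rank is $2$ if and only if the Hilbert metric of $C$ is Gromov hyperbolic (Theorem \ref{hyperbolic}). This identifies the cause of the phenomenon found in \cite{FFT}: a ball with its Hilbert metric is hyperbolic space.

For balls we also get a small explicit example. The $6\times6\times6$ grid is not a sphere order (Theorem \ref{six}). To our knowledge no explicit three-dimensional example was known.

Section \ref{Background} fixes the terminology. All our negative results come from a property of monotone functions on a grid, the Corner property, which is the subject of Section \ref{Corner}. The averaging argument behind it is placed in Section \ref{Lemmas}, together with other auxiliary statements. Ellipsoids are treated in Section \ref{Ell}, homothets in Section \ref{Hom}, and the example in Section \ref{Example}. Section \ref{CR} lists some open problems.

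\section{Background}\label{Background}

All convex geometries and posets in this paper are finite.

\begin{definition}
A \emph{convex geometry} is a pair $(X,\varphi)$, where $\varphi$ is a closure operator on $X$ with $\varphi(\emptyset)=\emptyset$ that has the anti-exchange property: if $Y=\varphi(Y)$ and $x,z\notin Y$ are distinct, then $z\in\varphi(Y\cup\{x\})$ implies $x\notin\varphi(Y\cup\{z\})$.
\end{definition}

We encode a linear order on $X$ by a bijection $\rho:X\to\{1,\dots,|X|\}$. Linear orders $\rho_1,\dots,\rho_k$ \emph{generate} the operator
\begin{equation}\label{gen}
\varphi(Y)=\{x\in X:\ \text{for every $i$ there is $y\in Y$ with }\rho_i(x)\le\rho_i(y)\}.
\end{equation}
By \cite[Theorems 5.1 and 5.2]{EJ}, the convex geometries are exactly the closure systems of this form. The least possible $k$ is the \emph{convex dimension}. Since orders may be repeated, a geometry with $\cdim\le k$ is generated by exactly $k$ orders. Similarly, a poset has \emph{dimension} at most $k$ if its order is an intersection of $k$ linear orders.

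\begin{definition}
Let $(E_x)_{x\in X}$ be nonempty compact convex sets in $\R^d$. They \emph{represent a convex geometry} $(X,\varphi)$ if, for all $x\in X$ and $Y\subseteq X$,
\[
x\in\varphi(Y)\iff E_x\subseteq\CHull\Big(\bigcup_{y\in Y}E_y\Big).
\]
They \emph{represent a poset} $(X,\le)$ if $x\le y\iff E_x\subseteq E_y$.
\end{definition}

The first notion is the strong representation of \cite{AB}. In terms of the support function $h_E(u)=\max_{p\in E}\ip pu$, the inclusion displayed above says that $h_{E_x}\le\max_{y\in Y}h_{E_y}$ pointwise.

Write $[n]=\{0,\dots,n-1\}$. The \emph{grid} $[n]^k$ is ordered coordinatewise. We denote its unit vectors by $e_1,\dots,e_k$ and put $e=e_1+\dots+e_k$. The order of the grid is the intersection of $k$ linear orders, the $i$th of which compares $i$th coordinates first and breaks ties lexicographically. Let $G_{n,k}$ be the convex geometry that these orders generate. For $k=3$, such geometries and the next observation were used in \cite{AAN}.

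\begin{proposition}\label{bridge}
If a class of convex sets represents all convex geometries with $\cdim\le k$, then it represents all posets of dimension at most $k$. Any representation of $G_{n,k}$ is a representation of the poset $[n]^k$.
\end{proposition}

\begin{proof}
By \eqref{gen}, the relation $x\in\varphi(\{y\})$ is the intersection of the generating orders. In a representation it is equivalent to $E_x\subseteq E_y$.
\end{proof}

An \emph{ellipsoid} is an affine image of the closed unit ball of $\R^d$. Degenerate images are allowed in our negative results and do not occur in our constructions. An ellipsoid $E$ with center $c$ has $h_E(u)=\ip cu+\sqrt{A(u)}$, where $A$ is a positive semidefinite quadratic form. Its \emph{dual form} is the quadratic form on $\R\times\R^d$ given by
\begin{equation}\label{dual}
D_E(\tau,u)=A(u)-(\tau-\ip cu)^2=\big(h_E(u)-\tau\big)\big(h_E(-u)+\tau\big).
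\end{equation}
Thus $D_E(\tau,u)\ge0$ if and only if $\ip pu=\tau$ for some $p\in E$. For quadratic forms or symmetric matrices, $B\succeq A$ means that $B-A$ is positive semidefinite, and $B\succ A$ that it is positive definite. We will use the S-lemma of Yakubovich, see \cite{PT}.

\begin{theorem}\label{Slemma}
Let $A,B$ be real quadratic forms, and suppose that $A$ takes a positive value. If $B(\xi)\ge0$ whenever $A(\xi)\ge0$, then $B\succeq\lambda A$ for some $\lambda\ge0$.
\end{theorem}

A \emph{convex body} $C\subseteq\R^d$, $d\ge1$, is a compact convex set with nonempty interior. Its \emph{homothets} are the sets $rC-v$ with $r>0$ and $v\in\R^d$. The \emph{cone over $C$} is
\[
K=\{(rp,r):p\in C,\ r\ge0\}\subseteq\R^{d+1},
\]
and $K^*$ is the set of linear functionals that are nonnegative on $K$.

\begin{definition}\label{rank}
An \emph{$\eps$-frame of size $k$} for $C$ consists of $P_1,\dots,P_k\in K$ and $f_1,\dots,f_k\in K^*$ such that
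\[
f_i(P_i)>0\quad\text{and}\quad f_i(P_j)\le\eps f_i(P_i)\quad\text{for all }i\text{ and all } j\ne i.
\]
The \emph{rank} $\rk C$ is the largest $k$ such that $\eps$-frames of size $k$ exist for every $\eps>0$.
\end{definition}

For small $\eps$ the matrix $(f_i(P_j))$ is invertible, so $\rk C\le d+1$. Two parallel supporting hyperplanes, with a point of contact on each, show that $\rk C\ge2$.

\section{The Corner Property for Grids}\label{Corner}

From now on $k\ge2$. In a representation of a grid, each step in a coordinate direction is detected by some numerical measurement of the shapes. We show that at some place in the grid these measurements decouple: each of $k$ steps changes its own measurement much more than the other steps change it.

\begin{definition}
A \emph{separating system} on $[n]^k$ is a family of order-preserving functions $g_{i,t}:[n]^k\to\R$, where $1\le i\le k$ and $0\le t\le n-2$, such that $g_{i,t}(z)<0$ if $z_i\le t$, and $g_{i,t}(z)>0$ if $z_i>t$.
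\end{definition}

For $z\in[n-1]^k$, the \emph{cell} $z$ is the set of the $2^k$ points between $z$ and $z+e$. Given a cell and a direction $i$, we put $g_i=g_{i,z_i}$ and
\[
a_i=-g_i(z),\quad a_i'=-g_i(z+e-e_i),\quad b_i=g_i(z+e_i),\quad b_i'=g_i(z+e).
\]
Then $a_i\ge a_i'>0$ and $b_i'\ge b_i>0$. On the \emph{lower facet} of the cell, where the $i$th coordinate is $z_i$, the values of $g_i$ lie in $[-a_i,-a_i']$. On the opposite \emph{upper facet} they lie in $[b_i,b_i']$. We compare these two intervals with the gap between them by the cross-ratio
\begin{equation}\label{chi}
\chi_i=\frac{(a_i-a_i')(b_i'-b_i)}{(a_i+b_i)(a_i'+b_i')}.
\end{equation}

\begin{theorem}[Corner property]\label{corner}
Let $0<\eps\le1$ and $n\ge4k^2/\eps$. For every separating system on $[n]^k$ there are a cell and a point $p$ in it with the following property. If $p^j$ is the neighbor of $p$ in the cell in direction $j$, then $g_i(p)$ and $g_i(p^i)$ have opposite signs, and
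\[
|g_i(p^j)-g_i(p)|\le\eps\,|g_i(p^i)-g_i(p)|\qquad\text{for all }j\ne i.
\]
\end{theorem}

\begin{proof}
Put $L=\lceil\pi k/\eps\rceil$. Then $(k-1)(L-1)+2\le n$, and Lemma \ref{cell} below gives a cell $z$ with $\sqrt{\chi_i}<k\pi/(2L)\le\eps/2$ for all $i$. Let $\gamma_i=a_i'+b_i$ be the length of the gap, and let $\mu_i=\min(a_i-a_i',\,b_i'-b_i)$. We have
\[
\chi_i=\frac{a_i-a_i'}{\gamma_i+(a_i-a_i')}\cdot\frac{b_i'-b_i}{\gamma_i+(b_i'-b_i)}\ge\Big(\frac{\mu_i}{\gamma_i+\mu_i}\Big)^2.
\]
Since $\eps/2\le\eps/(1+\eps)$, it follows that $\mu_i\le\eps\gamma_i$.

For each $i$ choose one of the two facets in direction $i$ on which $g_i$ varies by at most $\mu_i$. The $k$ chosen facets meet in a point $p$. For $j\ne i$, both $p$ and $p^j$ lie in the $i$th chosen facet, so $|g_i(p^j)-g_i(p)|\le\mu_i$. The point $p^i$ lies in the opposite facet, so $g_i$ changes sign between $p$ and $p^i$, and $|g_i(p^i)-g_i(p)|\ge\gamma_i$.
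\end{proof}

\begin{corollary}\label{functions}
Let $(F_z)_{z\in[n]^k}$ be real functions on a set $U$ such that $z\le z'$ if and only if $F_z\le F_{z'}$ pointwise.
\begin{enumerate}
\item There is a separating system of the form $g_{i,t}(z)=F_z(u_{i,t})-c_{i,t}$, with $u_{i,t}\in U$ and $c_{i,t}\in\R$.
\item Let $0<\eps\le1$ and $n\ge4k^2/\eps$. Then there are nonnegative functions $P_1,\dots,P_k$, each a difference of two of the $F_z$, and points $u_1,\dots,u_k\in U$ such that $P_i(u_i)>0$ and $P_j(u_i)\le\eps P_i(u_i)$ for $j\ne i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v$ be the least point with $v_i>t$, and $w$ the greatest point with $w_i\le t$. Since $v\not\le w$, we can choose $u_{i,t}$ and $c_{i,t}$ with $F_w(u_{i,t})<c_{i,t}<F_v(u_{i,t})$. This proves (1). For (2), apply Theorem \ref{corner} to get a cell $z$ and a point $p$. Put $u_i=u_{i,z_i}$ and $P_j=\pm(F_{p^j}-F_p)$, with the plus sign when $p^j>p$.
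\end{proof}

\section{Lemmas}\label{Lemmas}

\begin{lemma}\label{cell}
Let $L\ge1$ be an integer and $n\ge(k-1)(L-1)+2$. For every separating system on $[n]^k$ there are a cell and angles $\omega_1,\dots,\omega_k\in[0,\pi/2)$ such that
\[
\sqrt{\chi_i}\le\sin\omega_i\quad\text{for all }i,\qquad\text{and}\qquad\omega_1+\dots+\omega_k<\frac{k\pi}{2L}.
\]
\end{lemma}

\begin{proof}
For a point $z$ with $z_i\le n-2$, put
\[
\theta_i(z)=\arctan\sqrt{\frac{g_{i,z_i}(z+e_i)}{-g_{i,z_i}(z)}}\in(0,\pi/2).
\]
For a cell $z$, put $\omega_i(z)=\theta_i(z+e-e_i)-\theta_i(z)$. Omitting the index $i$, this is $\arctan\sqrt{b'/a'}-\arctan\sqrt{b/a}$. Hence $\omega\in[0,\pi/2)$ and
\[
\sin\omega=\frac{\sqrt{ab'}-\sqrt{a'b}}{\sqrt{(a+b)(a'+b')}}.
\]
The identity
\[
\big(\sqrt{ab'}-\sqrt{a'b}\big)^2-(a-a')(b'-b)=\big(\sqrt{ab}-\sqrt{a'b'}\big)^2
\]
shows that $\sqrt{\chi_i}\le\sin\omega_i(z)$ in every cell.

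Now consider the cells $z(s)=\sum_js_j(e-e_j)$, where $s\in[L]^k$. The coordinates of $z(s)$ are at most $(k-1)(L-1)\le n-2$, so these are indeed cells. Increasing $s_i$ by one replaces $z(s)$ by $z(s)+e-e_i$. Therefore the sum of $\omega_i(z(s))$ over $s_i\in[L]$, with the other $s_j$ fixed, telescopes to a difference of two values of $\theta_i$, and is less than $\pi/2$. So the average of $\omega_i(z(s))$ over all $s$ is less than $\pi/(2L)$. Summing over $i$, we find a cell $z(s)$ as required.
\end{proof}

\begin{lemma}\label{independent}
Let $P_1,\dots,P_k$ be positive semidefinite quadratic forms on $\R^m$, and let $\xi_1,\dots,\xi_k\in\R^m$. Suppose that $P_i(\xi_i)>0$ and $P_j(\xi_i)\le s_i^2P_i(\xi_i)$ for $j\ne i$, where $s_i>0$ and $\sum_i s_i/(1+s_i)<1$. Then $k\le m$. In particular, this applies when all $s_i=1/k$.
\end{lemma}

\begin{proof}
Suppose $\sum_ic_i\xi_i=0$. Put $x_i=|c_i|\sqrt{P_i(\xi_i)}$ and $S=\sum_is_ix_i$. Since $\sqrt{P_j}$ is a seminorm,
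\[
x_j\le\sum_{i\ne j}|c_i|\sqrt{P_j(\xi_i)}\le S-s_jx_j.
\]
Thus $x_j\le S/(1+s_j)$, and $S\le S\sum_js_j/(1+s_j)$. This forces $S=0$, so all $c_i$ vanish. Hence the $\xi_i$ are linearly independent.
\end{proof}

\begin{corollary}\label{three}
Let $P_j(u)=r_j+\ip{c_j}u$, where $c_j\in\R^d$ and $r_j\ge|c_j|$, $j=1,2,3$. Let $u_1,u_2,u_3$ be unit vectors with $P_i(u_i)>0$ and $P_j(u_i)\le s_i^2P_i(u_i)$ for $j\ne i$, where $s_i>0$. Then $\sum_is_i/(1+s_i)\ge1$.
\end{corollary}

\begin{proof}
Enlarging the space, we may assume $d\ge2$. The $u_i$ lie on a circle contained in the unit sphere. Parametrize it as $u(\theta)=o+v\cos2\theta+w\sin2\theta$. Then $P_j(u(\theta))$ is the value at $(\cos\theta,\sin\theta)$ of a positive semidefinite quadratic form on $\R^2$. If the sum were less than $1$, Lemma \ref{independent} would give $3\le2$.
\end{proof}

The last lemma serves for the constructions. The device of replacing a maximum by a sum with geometrically growing weights comes from Kincses \cite{Kin}.

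\begin{lemma}\label{weights}
Let $(X,\varphi)$ be generated by $\rho_1,\dots,\rho_k$. Let $P_1,\dots,P_k$ be nonnegative functions on a set $U$, and let $u_1,\dots,u_k\in U$ satisfy $\sum_{j\ne i}P_j(u_i)<k^{-|X|}P_i(u_i)$ for all $i$. Put
\[
S_x=\sum_{j=1}^kk^{\rho_j(x)}P_j,\qquad x\in X.
\]
Then the following hold for every nonempty $Y\subseteq X$.
\begin{enumerate}
\item If $x\in\varphi(Y)$, then $S_x\le\max_{y\in Y}S_y$ on $U$.
\item If $x\notin\varphi(Y)$, then $S_x(u_i)>\max_{y\in Y}S_y(u_i)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $x\notin Y$. Then for each $j$ there is $y_j\in Y$ with $\rho_j(y_j)\ge\rho_j(x)+1$, and $S_x\le\max_jk^{\rho_j(x)+1}P_j\le\max_jS_{y_j}$.

(2) There is $i$ such that $\rho_i(y)\le\rho_i(x)-1$ for all $y\in Y$. For these $y$,
\[
S_y(u_i)<\big(k^{\rho_i(x)-1}+1\big)P_i(u_i)\le k^{\rho_i(x)}P_i(u_i)\le S_x(u_i).\qedhere
\]
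\end{proof}

\section{Representation by ellipsoids}\label{Ell}

The ellipsoids used in \cite{Kin} have a common center. We first show that for such ellipsoids the dimension obtained there cannot be lowered.

\begin{proposition}\label{centered}
If $n\ge4k^4$ and $[n]^k$ is represented by ellipsoids in $\R^d$ centered at the origin, then $k\le d$.
\end{proposition}

\begin{proof}
The squares of the support functions are quadratic forms on $\R^d$, and their pointwise order is the order of inclusion. Apply Corollary \ref{functions}(2) with $\eps=1/k^2$, and then Lemma \ref{independent}.
\end{proof}

Moving the centers gains exactly one dimension.

\begin{theorem}\label{ellipsoids}
For $d\ge1$ and $k\ge2$ the following are equivalent:
\begin{enumerate}
\item $k\le d+1$;
\item ellipsoids in $\R^d$ represent every convex geometry with $\cdim\le k$;
\item ellipsoids in $\R^d$ represent every poset of dimension at most $k$;
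\item ellipsoids in $\R^d$ represent the grid $[n^2]^k$, where $n=180k^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{bridge} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear.

\smallskip
(1)$\Rightarrow$(2). We may assume $k=d+1$. Let $(X,\varphi)$ be generated by $\rho_1,\dots,\rho_k$. Take affinely independent unit vectors $u_1,\dots,u_k\in\R^d$. The vectors $(1,u_i)$ form a basis of $\R\times\R^d$; let $\ell_1,\dots,\ell_k$ be the dual basis. Lemma \ref{weights} applies to the functions $P_j=\ell_j^2$ and the points $(1,u_i)$, and it yields positive semidefinite forms $S_x$. For small $\delta>0$ put
\[
D_x(\tau,u)=|u|^2-\tau^2+\delta S_x(\tau,u).
\]
Completing the square in $\tau$, we see that $D_x$ is a positive multiple of the dual form of an ellipsoid $E_x$ close to the unit ball. Let $h_x$ be its support function. The origin is interior to $E_x$, so by \eqref{dual}, for $\tau\ge0$ and $u\ne0$ the numbers $D_x(\tau,u)$ and $h_x(u)-\tau$ have the same sign.

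Let $Y\ne\emptyset$. If $x\in\varphi(Y)$, then $D_x\le\max_{y\in Y}D_y$. Evaluating at $(h_x(u),u)$ gives $h_x(u)\le\max_{y\in Y}h_y(u)$ for every $u\ne0$.

If $x\notin\varphi(Y)$, choose $i$ and $\beta$ such that $S_y(1,u_i)<\beta<S_x(1,u_i)$ for all $y\in Y$. Put $\tau=\sqrt{1+\delta\beta}$. For every $w\in X$ we have $D_w(\tau,u_i)=\delta\,(S_w(\tau,u_i)-\beta)$. When $\delta$ is small, this is positive for $w=x$ and negative for $w\in Y$. Hence $h_x(u_i)>\tau>\max_{y\in Y}h_y(u_i)$. There are finitely many pairs $(x,Y)$, so one $\delta$ serves for all of them, and the $E_x$ represent $(X,\varphi)$.

\smallskip
(4)$\Rightarrow$(1). Let ellipsoids $E_z$, with support functions $h_z$, represent $[n^2]^k$. Place the origin in the smallest of them. Cut the grid into boxes indexed by $w\in[n]^k$, where the box $w$ has least point $x(w)=nw$ and greatest point $y(w)=nw+(n-1)e$. The difference body $Z_w=E_{x(w)}-E_{x(w)}$ is an ellipsoid centered at the origin. It contains $E_{x(w)}$, and $w\le w'$ implies $Z_w\subseteq Z_{w'}$.

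\smallskip
\emph{Case 1: $Z_w\subseteq E_{y(w)}$ for every $w$.} If $Z_w\subseteq Z_{w'}$, then $E_{x(w)}\subseteq E_{y(w')}$, so $x(w)\le y(w')$, and thus $w\le w'$. Hence the $Z_w$ represent $[n]^k$, and $k\le d$ by Proposition \ref{centered}.

\smallskip
\emph{Case 2: $Z_w\not\subseteq E_{y(w)}$ for some $w$.} We keep only this box, write $x,y$ for its least and greatest points, and identify it with $[n]^k$. There is a vector $u$ with
\[
0\le h_y(u)<h_x(u)+h_x(-u).
\]
Scale $u$ so that the right side equals $2$. The values of $\ip\cdot u$ on $E_x$ form an interval $[\tau_0-1,\tau_0+1]$, and $\tau_0\ge-1$ because $0\in E_x$. For $z$ in the box we have $h_z(u)<2$. So the values of $\ip\cdot u$ on $E_z$ form an interval $[\tau_0-\alpha_z,\tau_0+\beta_z]$ with $\alpha_z\ge1$ and $1\le\beta_z<3$.

We use this direction to control the multipliers in the S-lemma. Let $D_z$ be the dual form of $E_z$ divided by the positive number $(4+\alpha_z)(4-\beta_z)$, and put $\kappa(z)=15D_z(\tau_0,u)$. By \eqref{dual},
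\[
D_z(\tau_0+4,u)=-1,\qquad\kappa(z)=15\cdot\frac{\alpha_z}{4+\alpha_z}\cdot\frac{\beta_z}{4-\beta_z}\in[1,45].
\]
If $z\le z'$, then $D_{z'}\ge0$ wherever $D_z\ge0$. Theorem \ref{Slemma} gives a number $\lambda$ with
\begin{equation}\label{multiplier}
D_{z'}\succeq\lambda D_z,\qquad1\le\lambda\le\kappa(z')/\kappa(z),
\end{equation}
where the two bounds come from evaluating at $(\tau_0+4,u)$ and at $(\tau_0,u)$.

Next we build a separating system on the box. Given $i$ and $t$, let $v^+$ be the least point with $i$th coordinate greater than $t$, and $v^-$ the greatest point with $i$th coordinate at most $t$. The inequality $h_{v^+}(u')>h_{v^-}(u')$ holds on a nonempty open set of vectors $u'$. Since $E_{v^+}$ is not a point, we can choose $u'$ in this set with $h_{v^+}(u')+h_{v^+}(-u')>0$. Put $\xi_{i,t}=(\tau',u')$, where $\tau'$ is slightly less than $h_{v^+}(u')$. By \eqref{dual}, $D_z(\xi_{i,t})$ is positive for $z_i>t$ and negative for $z_i\le t$. Define
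\[
g_{i,t}(z)=\begin{cases}D_z(\xi_{i,t})&\text{if }z_i>t,\\ D_z(\xi_{i,t})/\kappa(z)&\text{if }z_i\le t.\end{cases}
\]
This function is order-preserving. For two positive values this follows from the lower bound on $\lambda$ in \eqref{multiplier}, for two negative values from the upper bound, and otherwise from the signs.

Apply Theorem \ref{corner} with $\eps=1/(45k^2)$. We get points $p,p^1,\dots,p^k$ and functions $g_1,\dots,g_k$ from the system. Let $\xi_i\in\R^{d+1}$ be the vector used to define $g_i$. Fix $j$, write $\{p,p^j\}=\{v,v'\}$ with $v<v'$, and let
\[
P_j=D_{v'}-\lambda D_v\succeq0
\]
be given by \eqref{multiplier}. Since $g_j(v)<0<g_j(v')$ and $\lambda\kappa(v)\ge1$,
\[
P_j(\xi_j)=g_j(v')-\lambda\kappa(v)g_j(v)\ge g_j(v')-g_j(v)>0.
\]
For $i\ne j$ the numbers $g_i(v)$ and $g_i(v')$ have the same sign. If they are positive, then
\[
P_j(\xi_i)=g_i(v')-\lambda g_i(v)\le g_i(v')-g_i(v).
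\]
If they are negative, then $\lambda\kappa(v)\le\kappa(v')$ gives
\[
P_j(\xi_i)=\kappa(v')g_i(v')-\lambda\kappa(v)g_i(v)\le\kappa(v')\big(g_i(v')-g_i(v)\big).
\]
Consequently, for all $j\ne i$,
\[
P_j(\xi_i)\le45\,|g_i(p^j)-g_i(p)|\le45\eps\,|g_i(p^i)-g_i(p)|\le k^{-2}P_i(\xi_i).
\]
Lemma \ref{independent} now gives $k\le d+1$.
\end{proof}

\begin{corollary}\label{ellipses}
Ellipses in the plane represent every convex geometry with $\cdim\le3$, but not every convex geometry with $\cdim=4$.
\end{corollary}

\section{Representation by homothets of a convex body}\label{Hom}

Fix a convex body $C\subseteq\R^d$ with cone $K$. For $u\in\R^d$ define a linear functional on $\R^{d+1}$ by
\[
f_u(v,r)=r\,h_C(u)-\ip vu.
\]
For $r>0$, the map $u\mapsto f_u(v,r)$ is the support function of the homothet $rC-v$. For $w\ne0$, the functional $f_w+f_{-w}$ is a positive multiple of the coordinate $r$. It follows that
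\begin{equation}\label{cone}
K=\{P\in\R^{d+1}:f_u(P)\ge0\text{ for all }u\}.
\end{equation}
Moreover, every $f\in K^*$ has the form $f(v,r)=ar-\ip vu$ with $a\ge h_C(u)$. Hence $f=f_u+f_w+f_{-w}$ for a suitable $w$, possibly zero.

\begin{theorem}\label{homothets}
For a convex body $C$ and $k\ge2$ the following are equivalent:
\begin{enumerate}
\item $k\le\rk C$;
\item homothets of $C$ represent every convex geometry with $\cdim\le k$;
\item homothets of $C$ represent every poset of dimension at most $k$.
\end{enumerate}
More precisely, if $0<\eps\le1$ and $C$ has no $\eps$-frame of size $k$, then for $n\ge4k^2/\eps$ homothets of $C$ represent neither $[n]^k$ nor $G_{n,k}$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $(X,\varphi)$ be generated by $\rho_1,\dots,\rho_k$. Take an $\eps$-frame of size $k$ with $\eps=k^{-|X|-1}$. Then
\[
\sum_{j\ne i}f_i(P_j)<k^{-|X|}f_i(P_i).
\]
Since $f_i$ is a sum of functionals of the form $f_u$, one of the summands, say $f_{u_i}$, satisfies the same strict inequality. So Lemma \ref{weights} applies to the functions $u\mapsto f_u(P_j)$ and the points $u_i$. It yields $S_x(u)=f_u(Q_x)$, where $Q_x=\sum_jk^{\rho_j(x)}P_j$. The last coordinate of $Q_x$ is positive, so $S_x$ is the support function of a homothet of $C$. By the lemma these homothets represent $(X,\varphi)$.

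Proposition \ref{bridge} gives (2)$\Rightarrow$(3). Finally, suppose that homothets $r_zC-v_z$ represent $[n]^k$, where $n\ge4k^2/\eps$. Apply Corollary \ref{functions}(2) to $F_z(u)=f_u(v_z,r_z)$. The resulting nonnegative functions have the form $u\mapsto f_u(P_j)$, and $P_j\in K$ by \eqref{cone}. The vectors $P_j$ and the functionals $f_{u_i}$ form an $\eps$-frame. This proves the last assertion, and with it (3)$\Rightarrow$(1).
\end{proof}

We now describe the rank geometrically. By a \emph{section} of $C$ we mean its intersection with an affine subspace that meets its interior.

\begin{proposition}\label{sections}
We have $\rk C\ge k$ if and only if some sequence of convex bodies in $\R^{k-1}$, each projectively equivalent to a section of $C$, converges in the Hausdorff metric to a $(k-1)$-simplex.
\end{proposition}

\begin{proof}
Take an $\eps$-frame of size $k$. At the cost of doubling $\eps$, we may move the $P_j$ into the interior of $K$. For small $\eps$ they are linearly independent. Identify their span $W$ with $\R^k$ by using them as a basis. Then
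\[
\R^k_{\ge0}\subseteq K\cap W\subseteq\{t:f_i(t)\ge0\text{ for all }i\}.
\]
As $\eps\to0$, the functional $f_i/f_i(P_i)$ on $\R^k$ tends to the $i$th coordinate. So the slice of $K\cap W$ by the hyperplane $\sum t_j=1$ tends to the standard simplex. This slice is projectively equivalent to the section of $C$ determined by $W$.

Conversely, suppose such a sequence exists. A body close to a simplex lies between a slightly shrunk and a slightly enlarged copy of it. Passing to homogeneous coordinates, for every $\eps>0$ we obtain a subspace $W$ meeting the interior of $K$, and a basis $P_1,\dots,P_k$ of $W$ in which
\[
\R^k_{\ge0}\subseteq K\cap W\subseteq\Big\{t:t_i+\eps\sum_jt_j\ge0\text{ for all }i\Big\}.
\]
Because $W$ meets the interior of $K$, the Hahn--Banach theorem extends the functionals $t_i+\eps\sum_jt_j$ to elements $f_i$ of $K^*$. This gives an $\eps$-frame.
\end{proof}

The \emph{Hilbert metric} on the interior of $C$ is given, up to a constant factor, by
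\[
d_C(P,Q)=\log\max_{f,f'\in K^*\setminus\{0\}}\frac{f(P)f'(Q)}{f(Q)f'(P)},
\]
where interior points of $C$ are identified with interior rays of $K$. Straight segments are geodesics of this metric; see \cite[Chapter 2]{LN}. Write
\[
(P|Q)_O=\tfrac12\big(d_C(O,P)+d_C(O,Q)-d_C(P,Q)\big).
\]
The metric is \emph{Gromov hyperbolic} if there is $\delta$ such that, for all $O,P,Q,R$,
\begin{equation}\label{gromov}
(P|Q)_O\ge\min\{(P|R)_O,(R|Q)_O\}-\delta.
\end{equation}

\begin{theorem}\label{hyperbolic}
Homothets of a convex body $C$ represent all convex geometries with $\cdim\le3$, or equivalently all posets of dimension at most $3$, if and only if the Hilbert metric of $C$ is not Gromov hyperbolic.
\end{theorem}

\begin{proof}
By Theorem \ref{homothets} we have to show that hyperbolicity is equivalent to $\rk C=2$. This is a version of Y.~Benoist's description of hyperbolicity by projective limits \cite{Be}. We include a direct proof.

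Suppose $\rk C\ge3$, and take $\eps$-frames of size $3$ with all $P_j$ interior to $K$. For $s,t\in\R^3$,
\[
d_C\Big(\sum_j\exp(s_j)P_j,\ \sum_j\exp(t_j)P_j\Big)\le\max_j(s_j-t_j)-\min_j(s_j-t_j).
\]
Testing with the functionals of the frame shows that the left side tends to the right side as $\eps\to0$. The right side is the metric of a normed plane, namely $\R^3$ modulo the constant vectors. If $C$ satisfied \eqref{gromov}, then so would this plane. But a normed plane is not Gromov hyperbolic.

Now suppose that there is no $\eps$-frame of size $3$, where $0<\eps<1$, and put $\eta=\eps^2/2$. Consider a straight triangle $PQR$ and a point $M$ strictly between $P$ and $Q$. Scale the vectors so that $M=P+Q$ and $M-R$ lies on the boundary of $K$. There is $f_3\in K^*$ with $f_3(R)=f_3(M)=1$.

We claim that $P+R-\eta M$ or $Q+R-\eta M$ lies in $K$. Otherwise there are $f_1,f_2\in K^*$ with
\[
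f_1(M)=f_2(M)=1,\qquad f_1(Q+R)<\eta,\qquad f_2(P+R)<\eta.
\]
Then $f_1(P)$ and $f_2(Q)$ exceed $1/2$. So the vectors $P,Q,R/\eps$ and the functionals $f_1,f_2,f_3$ form an $\eps$-frame, a contradiction.

Say $P+R-\eta M\in K$. Since also $2M-(P+R)\in K$, we get $d_C(M,P+R)\le\sigma$, where $\sigma=\log(2/\eta)$. Thus each side of a straight triangle lies within distance $\sigma$ of the union of the other two.

The rest is standard. By connectedness, some point of the segment $[P,Q]$ is within $\sigma$ of both $[O,P]$ and $[O,Q]$. The triangle inequality then gives
\[
(P|Q)_O\le d_C(O,[P,Q])\le(P|Q)_O+2\sigma.
\]
Since $d_C(O,[P,Q])\ge\min\{d_C(O,[P,R]),d_C(O,[R,Q])\}-\sigma$, we obtain \eqref{gromov} with $\delta=3\sigma$.
\end{proof}

\begin{corollary}
For homothets of a $d$-dimensional polytope the answer to Problems \ref{prob1} and \ref{prob2} is $d+1$. For homothets of a convex body whose boundary is $C^2$ with positive curvature, the answer is $2$.
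\end{corollary}

\begin{proof}
In a polytope $C$ take a chain of faces $\emptyset=\Phi_0\subsetneq\Phi_1\subsetneq\dots\subsetneq\Phi_{d+1}=C$. Choose $p_j\in\Phi_j\setminus\Phi_{j-1}$, and choose $f_i\in K^*$ such that $f_i(p,1)$ vanishes for $p\in C$ exactly when $p\in\Phi_{i-1}$. Put $P_j=\eta^j(p_j,1)$. The ratio $f_i(P_j)/f_i(P_i)$ is zero for $j<i$, and tends to zero with $\eta$ for $j>i$. So $\rk C=d+1$. A body with a $C^2$ boundary of positive curvature has a Gromov hyperbolic Hilbert metric, by A.~Karlsson and G.A.~Noskov \cite{KN}.
\end{proof}

\section{Example of convex dimension $3$ that is not representable by balls}\label{Example}

Corollaries \ref{functions}(2) and \ref{three}, with $\eps=1/9$ and $s_i=1/3$, already prove the theorem of \cite{FFT} with $n=324$. Using the cross-ratios themselves, we can do much better.

\begin{theorem}\label{six}
The poset $[6]^3$ is not represented by balls in $\R^d$ for any $d$. Hence the same holds for the convex geometry $G_{6,3}$, which has $216$ elements and is generated by three linear orders.
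\end{theorem}

\begin{proof}
Let $V$ be the space of functions $r+\ip cu$ on the unit sphere of $\R^d$, ordered pointwise. Take real symmetric matrices $\Gamma_1,\dots,\Gamma_d$ that anticommute and satisfy $\Gamma_l^2=I$; the usual tensor products of the two real Pauli matrices will do. Identify the function $r+\ip cu$ with the matrix $rI+\sum_lc_l\Gamma_l$. Its eigenvalues are $r\pm|c|$, so the order of $V$ becomes $\succeq$. If this matrix is invertible, its inverse is $(rI-\sum_lc_l\Gamma_l)/(r^2-|c|^2)$, which is again in $V$. Also, any positive definite element of $V$ is taken to $I$ by some linear order automorphism of $V$, namely a positive multiple of a Lorentz transformation.

Suppose that balls with support functions $F_z\in V$ represent $[6]^3$. Adding a small positive multiple of $z_1+z_2+z_3$ to the radii, we may assume that $z<z'$ implies $F_z\prec F_{z'}$. Take the separating system of Corollary \ref{functions}(1), and apply Lemma \ref{cell} with $k=L=3$. After increasing the angles slightly, we have a cell $z$ and angles $\omega_i>0$ with
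\[
\omega_1+\omega_2+\omega_3<\pi/2,\qquad\chi_i<s_i^2,\quad\text{where }s_i=\sin\omega_i<1.
\]
Let $\Lambda$ be a linear order automorphism of $V$ with $\Lambda(F_{z+e}-F_z)=I$. Put
\[
X_i=\Lambda(F_{z+e_i}-F_z),\qquad Y_i=\Lambda(F_{z+e-e_i}-F_z).
\]
Then $0\prec X_j\preceq Y_i\prec I$ for $j\ne i$. The linear functional
\[
\ell_i(X)=\frac{(\Lambda^{-1}X)(u_{i,z_i})}{a_i+b_i'}
\]
on $V$ is order-preserving, and
\[
\ell_i(I)=1,\qquad\ell_i(X_i)=\frac{a_i+b_i}{a_i+b_i'},\qquad\ell_i(Y_i)=\frac{a_i-a_i'}{a_i+b_i'}.
\]
The last two values lie in $(0,1)$. For the function $\psi(t)=t/(1-t)$, formula \eqref{chi} gives
\begin{equation}\label{ratio}
\psi(\ell_i(Y_i))=\chi_i\,\psi(\ell_i(X_i))<s_i^2\,\psi(\ell_i(X_i)).
\end{equation}

Inversion reverses the order of positive definite matrices. Therefore the map $\psi(X)=(I-X)^{-1}-I$, for $0\prec X\prec I$, and its inverse $\psi^{-1}(P)=I-(I+P)^{-1}$, for $P\succ0$, preserve both $V$ and $\succeq$. We claim that
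\begin{equation}\label{claim}
\psi(Y_i)\not\succeq s_i^2\,\psi(X_i).
\end{equation}
Otherwise $Y_i\succeq f(X_i)$, where
\[
f(t)=\psi^{-1}\big(s_i^2\psi(t)\big)=\frac{s_i^2t}{1-(1-s_i^2)t}.
\]
The function $f$ is convex on $[0,1]$, so it lies above its tangent line at $t_0=\ell_i(X_i)$. Hence
\[
Y_i\succeq f(t_0)I+f'(t_0)(X_i-t_0I).
\]
Applying $\ell_i$ we get $\ell_i(Y_i)\ge f(t_0)$, contrary to \eqref{ratio}. This proves \eqref{claim}.

Now regard $P_j=\psi(X_j)$ as positive functions on the sphere. By \eqref{claim} there are unit vectors $v_i$ such that, for $j\ne i$,
\[
P_j(v_i)\le\psi(Y_i)(v_i)<s_i^2P_i(v_i).
\]
Corollary \ref{three} gives $\sum_is_i/(1+s_i)\ge1$. On the other hand, $\sin\omega/(1+\sin\omega)$ is concave and strictly increasing on $[0,\pi/2]$, and it equals $1/3$ at $\pi/6$. The mean of the $\omega_i$ is less than $\pi/6$, so the sum is less than $1$. This contradiction proves the first statement. The second follows from Proposition \ref{bridge}.
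\end{proof}

An obstruction that is independent of $d$ exists for other norms as well.

\begin{proposition}
For every $p\in(1,\infty)$ there is $n$ such that neither $[n]^3$ nor $G_{n,3}$ is represented by balls of the $\ell_p$-norm in $\R^d$, for any $d$.
\end{proposition}

\begin{proof}
Let $1/p+1/q=1$. Write $t^{[\alpha]}=\operatorname{sign}(t)|t|^\alpha$, applied to vectors coordinatewise. The functions
\[
|s|^p/p+|t|^p/q-s\,t^{[p-1]}\qquad\text{and}\qquad\tfrac12\big(s^{[p/2]}-t^{[p/2]}\big)^2
\]
are continuous, homogeneous of degree $p$, and positive for $s\ne t$. Near the points $\pm(1,1)$ both are comparable to $(s-t)^2$. So they agree up to a factor $c\ge1$ that depends only on $p$. Summing over the coordinates of vectors with $\|x\|_p=\|y\|_p=1$, we find that
\[
1-\ip x{y^{[p-1]}}\qquad\text{and}\qquad1-\ip{x^{[p/2]}}{y^{[p/2]}}
\]
agree up to the factor $c$. Here $x\mapsto x^{[p/2]}$ is the Mazur map onto the Euclidean unit sphere.

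Let $C$ be the unit ball of the $\ell_p$-norm, $\eps=1/(9c^2)$ and $n\ge36/\eps$. By the proof of Theorem \ref{homothets}, a representation of $[n]^3$ gives an $\eps$-frame of size $3$ with functionals $f_{u_i}$. After scaling, $u_i=y_i^{[p-1]}$ with $\|y_i\|_p=1$, and $f_{u_i}(x,1)=1-\ip x{u_i}$. Each vector of the frame is a nonnegative combination of vectors $(x,1)$ with $\|x\|_p=1$. Form the same combinations of the functions $u\mapsto1-\ip{x^{[p/2]}}u$. Together with the unit vectors $y_i^{[p/2]}$ and $s_i=1/3$, they contradict Corollary \ref{three}.
\end{proof}

\section{Concluding Remarks}\label{CR}

We have found the exact value of $k$ in Problems \ref{prob1} and \ref{prob2} for ellipsoids and for homothets. We have not found the smallest counterexamples above these thresholds. D.G.~Fon-Der-Flaass \cite{FdF} represented $[3]^3$ by circles, so the side $6$ in Theorem \ref{six} is within two of the least possible.

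\begin{problem}
Is $[5]^3$ a sphere order?
\end{problem}

For ellipses the gap is much wider. They represent every convex geometry on five elements \cite{Poly2}, while the grid behind Corollary \ref{ellipses} is very large. Thus the other part of \cite[Question 1]{Poly2} is not answered here.

\begin{problem}
How many elements has the smallest convex geometry that ellipses do not represent?
\end{problem}

A representation of a convex geometry has to satisfy many more conditions than a representation of a poset, and yet the thresholds coincide for the classes treated above. The Corner property applies to any class of shapes, so it may help to decide how general this coincidence is.

\begin{problem}
Let $C$ be a convex body. Do Problems \ref{prob1} and \ref{prob2} have the same answer for the class of all affine images of $C$?
\end{problem}

By Theorem \ref{ellipsoids}, they do when $C$ is a ball.

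\begin{thebibliography}{99}

\bibitem{AAN} K.~Adaricheva, A.~Agarwal and N.~Nevo, \textit{Representation of convex geometries of convex dimension 3 by spheres}, arXiv:2308.07384.

\bibitem{AB} K.~Adaricheva and M.~Bolat, \textit{Representation of convex geometries by circles on the plane}, Discrete Math. 342 (2019), 726--746; arXiv:1609.00092.

\bibitem{Poly2} K.~Adaricheva, E.~Daisy, A.~Garg, Z.~King, G.~Ma, M.~Olson, C.~Raanes and J.~Thompson, \textit{Convex geometries representable with colors, by ellipses on the plane, and impossible by circles}, arXiv:2206.05636.

\bibitem{AS} N.~Alon and E.R.~Scheinerman, \textit{Degrees of freedom versus dimension for containment orders}, Order 5 (1988), 11--16.

\bibitem{Be} Y.~Benoist, \textit{Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. IH\'ES 97 (2003), 181--237.

\bibitem{BW} G.~Brightwell and P.~Winkler, \textit{Sphere orders}, Order 6 (1989), 235--240.

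\bibitem{Cz} G.~Cz\'edli, \textit{Finite convex geometries of circles}, Discrete Math. 330 (2014), 61--75.

\bibitem{EJ} P.H.~Edelman and R.E.~Jamison, \textit{The theory of convex geometries}, Geom. Dedicata 19 (1985), 247--270.

\bibitem{FFT} S.~Felsner, P.C.~Fishburn and W.T.~Trotter, \textit{Finite three dimensional partial orders which are not sphere orders}, Discrete Math. 201 (1999), 101--132.

\bibitem{FdF} D.G.~Fon-Der-Flaass, \textit{A note on sphere containment orders}, Order 10 (1993), 143--145.

\bibitem{KN} A.~Karlsson and G.A.~Noskov, \textit{The Hilbert metric and Gromov hyperbolicity}, Enseign. Math. 48 (2002), 73--89.

\bibitem{KNO} K.~Kashiwabara, M.~Nakamura and Y.~Okamoto, \textit{The affine representation theorem for abstract convex geometries}, Comput. Geom. 30 (2005), 129--144.

\bibitem{Kin} J.~Kincses, \textit{On the representation of finite convex geometries with convex sets}, arXiv:1701.03333.

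\bibitem{LN} B.~Lemmens and R.~Nussbaum, \textit{Nonlinear Perron--Frobenius Theory}, Cambridge University Press, 2012.

\bibitem{Me} D.A.~Meyer, \textit{The Boolean lattice $\mathcal B_6$ is not a sphere order}, arXiv:2610.02329.

\bibitem{PT} I.~P\'olik and T.~Terlaky, \textit{A survey of the S-lemma}, SIAM Review 49 (2007), 371--418.

\bibitem{Poly} PolyMath REU Convex Geometries Collaboration, \textit{Convex geometries representable by at most 5 circles on the plane}, arXiv:2008.13077.

\bibitem{RR} M.~Richter and L.G.~Rogers, \textit{Embedding convex geometries and a bound on convex dimension}, Discrete Math. 340 (2017), 1059--1063.

\bibitem{Song} Y.~Song, \textit{Carousel theorems for compact sets and homothets}, arXiv:2512.14972.

\end{thebibliography}
\end{document}
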